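\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\St}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Limit shape and extremes of randomized polynuclear growth\\ with a columnar defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In randomized polynuclear growth, a columnar defect changes the growth speed only if its strength exceeds $1$. We determine its effect on the interface for every strength and every bulk nucleation rate $\lambda$. Below the threshold it raises a hill of height and width of order $\sqrt t$, with a deterministic limit shape. At and above the threshold the neighboring columns gain $\sqrt{(1+\lambda)t\log t}$, and above it their rescaled heights converge to a Poisson process. We also find the growth speeds for an arbitrary bounded family of nucleation rates.
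\end{abstract}

\section{Background and statement of the results}

A basic test of the rigidity of a growing interface is to speed up the growth in a single column and to watch how the rest responds. For the totally asymmetric exclusion process, the analogous question is the slow bond problem of Janowsky and Lebowitz \cite{JL}. Basu, Sidoravicius and Sly \cite{BSS} proved that there, as in polynuclear growth, an arbitrarily weak defect changes the speed.

The \emph{randomized polynuclear growth} model of Beffara, Sidoravicius and Vares \cite{BSV} behaves differently. Plateaux of unit width are nucleated above each edge $e_x=\langle x,x+1\rangle$ of $\ZZ$ at a rate $\mu(x)$. Their endpoints move as symmetric random walks, subject to the absence of overhangs, and plateaux of the same level merge when they meet. We write $h_t(x)$ for the height above $e_x$, or ``in column $x$'', and we start from $h_0\equiv0$. A columnar defect of strength $\lambda_0$ corresponds to $\mu=\lambda+\lambda_0\mathbf 1_{\{0\}}$. The main theorem of \cite{BSV} is that, almost surely,
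\begin{equation}\label{bsv}
h_t(0)=\bigl(\lambda+\max\{\lambda_0-1,0\}\bigr)t+o(t),
\end{equation}
and its proof gives $h_t(x)=\lambda t+o(t)$ for $x\ne0$. Apart from one tall column when $\lambda_0>1$, the whole effect of the defect is thus hidden in the error terms. Our purpose is to identify it.

Throughout the paper $\kappa=1+\lambda$. In Proposition~\ref{phi} we construct, from the stationary states of the homogeneous model, an odd increasing homeomorphism $\Phi:\RR\to(-1,1)$ depending only on $\lambda$. For $0\le a<1$, let $U_a$ be the even function which is convex and $C^1$ on $[0,\infty)$, vanishes at infinity, and solves
\begin{equation}\label{ode}
\bigl(\Phi(U')\bigr)'=U-yU'\quad(y>0),\qquad \Phi(U'(0+))=-a .
\end{equation}
It exists by Lemma~\ref{profile}. It is unique because the proof of part (i) below applies to any solution.

\begin{thm}\label{main}
Let $\lambda\ge0$, $\lambda_0\ge0$ and $0<\eps<1/2$.
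\begin{enumerate}
\item[(i)] If $\lambda_0<1$, then almost surely
\begin{equation}\label{shape}
\lim_{t\to\infty}\ \sup_{x\in\ZZ}\frac{|h_t(x)-\lambda t-\sqrt t\,U_{\lambda_0}(x/\sqrt t)|}{\sqrt t+|x|}=0 .
\end{equation}
Moreover $U_a(0)>0$ for $a>0$, and $U_a(0)^2\sim2\kappa\log\frac1{1-a}$ as $a\uparrow1$.
\item[(ii)] The function $U_1=\lim_{a\uparrow1}U_a$ is finite away from $0$. If $\lambda_0\ge1$, then \eqref{shape} holds with $U_1$ in place of $U_{\lambda_0}$ and with the supremum restricted to $|x|\ge\eps\sqrt t$. Furthermore, almost surely and uniformly in $1\le|x|\le t^{1/2-\eps}$,
\begin{equation}\label{near}
h_t(x)=\lambda t+\sqrt{\kappa t\log(t/x^2)}+O\Bigl(\sqrt{t/\log t}\,\log\log t\Bigr).
\end{equation}
If $\lambda_0=1$, then $h_t(0)$ satisfies the same estimate as $h_t(1)$.
\item[(iii)] There is $c_*\in(0,\infty)$, depending only on $\lambda$, such that for $\lambda_0>1$
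\[
\Bigl(\sqrt{\tfrac{\log t}{\kappa t}}\,\bigl(h_t(x)-\lambda t\bigr)-\log\tfrac t{\log t}\Bigr)_{x\ge1}
\ \Longrightarrow\ \Bigl(\log\frac{c_*}{E_1+\dots+E_x}\Bigr)_{x\ge1}
\]
in the sense of finite-dimensional distributions, where the $E_i$ are independent standard exponential variables. In particular $h_t(1)$ has Gumbel fluctuations.
\end{enumerate}
\end{thm}

So every defect is visible on the diffusive scale, and the hill that it creates stops depending on $\lambda_0$ at the critical value. By (iii), the error term in \eqref{near} cannot be improved. We do not obtain limit laws for the fluctuations when $\lambda_0\le1$, nor closed formulas for $\Phi$ and $c_*$.

The second result extends \eqref{bsv} to any number of defects of either sign.

\begin{thm}\label{general}
Let $\mu:\ZZ\to[0,\infty)$ be bounded. There is a unique $v:\ZZ\to\RR$ such that, for some $\phi:\ZZ\to[-1,1]$ and all $x$,
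\begin{equation}\label{tv}
v(x)=\mu(x)+\tfrac12\bigl(\phi(x)-\phi(x+1)\bigr),\qquad
\phi(x)\bigl(v(x-1)-v(x)\bigr)=|v(x-1)-v(x)| .
\end{equation}
Almost surely, $h_t(x)=v(x)t+O(\sqrt{t\log t})$ for every $x$.
\end{thm}

In other words, $v$ is the total variation denoising \cite{ROF} of $\mu$. Summing \eqref{tv}, we see that all columns grow at speed $\lambda$ if and only if $|\sum_{x\in I}(\mu(x)-\lambda)|\le1$ for every finite interval $I$. For instance, two defects of strength $0.6$ change the speed however far apart they are. The error term is optimal by \eqref{near}.

\medskip\noindent\textbf{Comment.} The closest earlier results concern $\lambda=0$. In that case, next to an infinitely high column at $0$, the numbers $h_t(x)-x$, $x\ge1$, are the positions of the particles in a symmetric exclusion process started from a step. Arratia \cite{Arr} proved that the leading particle is at $\sqrt{t\log t}+o(\sqrt t)$. Conroy and Sethuraman \cite{CS} obtained the Gumbel law, and convergence of the extremal process is proved in \cite{CGS}. Part (i) is similarly related to the driven tracer of Landim, Olla and Volchan \cite{LOV}. These works use stirring, negative dependence or product invariant measures. We know of no such structure when $\lambda>0$, where the heights are no longer ordered. Instead we combine the $L^2$ method of Funaki and Spohn \cite{FS} with an identity valid for all stationary states. Near the defect, we show that the monotone regression of the interface moves almost as a family of independent random walks.

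\medskip\noindent\textbf{Structure of the paper.} Section~\ref{constr} recalls the construction and sets up two comparison principles. Section~\ref{hom} treats the stationary states of the homogeneous process and equation \eqref{ode}. Theorem~\ref{main} is proved in Section~\ref{proof1}, and Theorem~\ref{general} in Section~\ref{proof2}.

\section{Construction of the process: heights and particles}\label{constr}

\subsection{Description in terms of heights}

We use the graphical construction of \cite{BSV}. Each column $x$ carries five independent Poisson processes of marks. Nucleation marks, of rate $\mu(x)$, raise $h(x)$ by one. For each neighbor $y$ of $x$, marks of rate $1/2$ raise $h(x)$ by one if $h(y)>h(x)$, and other marks of rate $1/2$ lower $h(x)$ by one if $h(y)<h(x)$. The columns with no mark in $[0,t]$ cut $\ZZ$ into finite pieces which do not interact up to time $t$. Hence the process is defined from any initial condition. All processes are coupled through the same marks. Every mark preserves the pointwise order of height functions and commutes with adding a constant. The heights are also increasing in $\mu$. We write $h^{a}$ for the process with $\lambda_0=a$.

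\medskip\noindent\textbf{Notation.} We put
\[
z_t=h_t-\lambda t,\qquad \eta(x)=h(x-1)-h(x),\qquad\sigma(x)=\sgn\eta(x)\in\{-1,0,1\},\qquad q=1-\sigma .
\]
For a function $F$ of time and of the configuration, $\DD F=(\partial_t+L)F$ is its drift, $L$ being the generator. The sum over all transitions of the rate times the squared jump of $F$ is denoted by $\Gamma F$. Thus $F_t-\int_0^t\DD F$ is a martingale with bracket $\int_0^t\Gamma F$. Integrability causes no difficulty, since height increments are bounded by Poisson variables. We have
\begin{equation}\label{drift}
\DD h(x)=\mu(x)+\tfrac12\bigl(\sigma(x)-\sigma(x+1)\bigr),\qquad
\Gamma h(x)=\mu(x)+\tfrac12\bigl(|\sigma(x)|+|\sigma(x+1)|\bigr).
\end{equation}
Constants $c,C>0$ may depend on the rates and on parameters which have been fixed.

\subsection{Description as a signed particle system}\label{signed}

The variable $\eta(x)$ counts the right endpoints at site $x$ minus the left endpoints. With this sign convention $\eta$ is attractive, like a misanthrope process \cite{CT}. Indeed, let $\eta,\eta'$ be coupled, and view $\eta-\eta'$ as a configuration of positive and negative \emph{discrepancies}. A mark which acts on only one system moves one discrepancy to a neighboring site, where it may annihilate with one of the opposite sign. No discrepancy is ever created.

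Discrepancies can also be steered. Suppose that $\eta(x)\neq\eta'(x)$. If both have the same strict sign, repeat the mark which sends that kind of endpoint from $x$ to $x+1$ until one of them vanishes. Now $\sigma(x)\ne\sigma'(x)$, and one more suitable mark moves a discrepancy from $x$ to $x+1$. No other discrepancy has moved.

\subsection{The process with a wall}

Let $H_t(x)$, $x\ge1$, be the process started from $0$ with the frozen boundary value $H(0)=+\infty$, so that $q(1)=0$. The two comparison principles give, for every $a\ge0$,
\begin{equation}\label{wall}
H_t(x)\ge h_t^a(x)\quad(x\ge1),\qquad \eta^H_t(x)\ge\eta^a_t(x)\quad(x\ge2).
\end{equation}

\section{The homogeneous process ($\lambda_0=0$)}\label{hom}

\subsection{Stationary states}

Let $\St$ be the set of translation invariant stationary laws of $\eta$ with $E|\eta(0)|<\infty$. Under such a law, the spatial averages $\bar\eta$ and $\bar\sigma$ exist by the ergodic theorem. The semigroup maps bounded local functions to uniform limits of such functions. Hence weak limits of space-time averages of the law of $\eta$, over growing intervals of $\ZZ$ or growing tori and over growing time intervals, are stationary and translation invariant. Define
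\[
V_{p,\phi}(k)=\lambda+|\sgn k|-(\sgn k-\phi)(k-p),\qquad k\in\ZZ .
\]
For $|\phi|\le1$ we have $V_{p,\phi}(k)\le\kappa+2|p|-(1-|\phi|)|k|$.

\begin{lem}\label{fd}
Under any $\nu\in\St$, $\ E\,V_{p,\phi}(\eta(0))=-E[(\bar\sigma-\phi)(\bar\eta-p)]$.
\end{lem}

\begin{proof}
Let $S=\eta(1)+\dots+\eta(n)=h(0)-h(n)$. By \eqref{drift},
\[
LS^2=S\bigl(\sigma(0)-\sigma(1)-\sigma(n)+\sigma(n+1)\bigr)+\Gamma h(0)+\Gamma h(n).
\]
This has mean zero, because $L(S^2\wedge M)$ has mean zero and is dominated by $C(|S|+1)$. With $r(k)=E[\sigma(0)\eta(k)]$, the sums telescope to
\[
r(n)+r(-n)-2r(0)+2\bigl(\lambda+E|\sigma(0)|\bigr)=0 .
\]
Averaging over $n$ gives $E[\bar\sigma\bar\eta]=E|\eta(0)|-\lambda-E|\sigma(0)|$. This is the claim for $p=\phi=0$, and the other terms agree by linearity.
\end{proof}

\begin{prp}\label{phi}
There is an odd, strictly increasing, $1$-Lipschitz function $\Phi:\RR\to(-1,1)$ such that $\bar\sigma=\Phi(\bar\eta)$ a.s.\ under every $\nu\in\St$. For every $\rho$ there is $\nu_\rho\in\St$ under which $\bar\eta=\rho$ a.s. Finally,
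\begin{equation}\label{tail}
\rho(1-\Phi(\rho))\le\kappa,\qquad\lim_{\rho\to\infty}\rho(1-\Phi(\rho))=\kappa .
\end{equation}
\end{prp}

\begin{proof}
We begin with Liggett's coupling argument \cite{Lig}. Let $\nu,\nu'\in\St$, run the coupled process from $\nu\otimes\nu'$, and let $\pi$ be a limit point of the time averages of its law. Then $\pi$ is stationary and translation invariant, with marginals $\nu,\nu'$. Under $\pi$ the density of discrepancies is finite and constant in time, so no annihilation occurs. By steering, it follows that $\pi$-a.s.\ either $\eta\le\eta'$ or $\eta\ge\eta'$.

The averages $(\bar\eta_t,\bar\sigma_t)$ are not affected by the marks in finitely many columns. By Kolmogorov's zero-one law, they are a.s.\ a function of $\eta_0$. This has two consequences.

First, starting from $\nu\otimes\nu'$, the pairs $(\bar\eta,\bar\sigma)$ and $(\bar\eta',\bar\sigma')$ are independent at all times. They remain independent under $\pi$, since the marginals are fixed and bounded measurable functions are $L^1$ limits of local ones.

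Second, start from $\pi$. The event $\{\bar\sigma_1=\bar\sigma'_1\}$ is determined at time $0$, and on it $\sigma_1\equiv\sigma'_1$ a.s., by ordering and the ergodic theorem. Steering then forces $\eta_0=\eta'_0$ on this event. So $\bar\sigma=\bar\sigma'$ implies $\bar\eta=\bar\eta'$, $\pi$-a.s.

Together with the ordering, these facts give, $\nu\otimes\nu'$-a.s.,
\begin{equation}\label{order}
(\bar\sigma-\bar\sigma')^2\le(\bar\sigma-\bar\sigma')(\bar\eta-\bar\eta'),\qquad
\bar\sigma=\bar\sigma'\ \Rightarrow\ \bar\eta=\bar\eta' .
\end{equation}
The first condition is closed. Hence the supports of all the laws of $(\bar\eta,\bar\sigma)$ lie on the graph of one nondecreasing $1$-Lipschitz function, which we extend to such a function $\Phi:\RR\to[-1,1]$.

Fix $\rho$ and let $\rho_n=\lfloor\rho n\rfloor/n$. Consider the process on $\ZZ/n\ZZ$ with $\sum\eta=n\rho_n$. Then $d(x)=h(x)+\rho_nx$ is periodic. Let $F$ be the sum of the squared deviations of $d$ from its mean. By \eqref{drift} and summation by parts, $\DD F\le\sum_xV_{\rho_n,\phi}(\eta(x))$ for every $\phi$. Since $F\ge0$, the space-time average of $EV_{\rho_n,\phi}$ over a long enough time interval is at least $-1/n$. The choice $\phi=0$ bounds the average of $E|\eta(x)|$. Letting $n\to\infty$ and using Fatou's lemma and Lemma~\ref{fd}, we obtain $\nu\in\St$ with
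\[
E[(\bar\sigma-\phi)(\bar\eta-\rho)]\le0\qquad\text{for all }\phi\in[-1,1].
\]
With $\phi=\Phi(\rho)$ the integrand is at least $(\bar\sigma-\Phi(\rho))^2$, so $\bar\sigma=\Phi(\rho)$ a.s. By \eqref{order} with $\nu'=\nu$, $\bar\eta$ is a.s.\ constant. We cannot have $|\bar\sigma|=1$, for Lemma~\ref{fd} would then give $\kappa=0$. We may therefore take $\phi$ on either side of $\Phi(\rho)$, and this yields $\bar\eta=\rho$.

We have constructed $\nu_\rho$. Now \eqref{order} shows that $\Phi$ is strictly increasing, and spatial reflection shows that it is odd. Lemma~\ref{fd} for $\nu_\rho$ reads
\[
\rho(1-\Phi(\rho))=\kappa-\nu_\rho(\eta(0)=0)-2E_{\nu_\rho}\eta(0)^- .
\]
This gives the bound in \eqref{tail}, whence $\nu_\rho(\eta(0)\le0)\to0$. For $\rho>0$ the coupling $\pi$ shows that $\nu_\rho$ dominates $\nu_0$. So $\eta(0)^-$ is uniformly integrable, and the limit follows.
\end{proof}

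By Lemma~\ref{fd}, $E_{\nu_0}|\eta(0)|\le\kappa$. Couple the flat initial condition with $\nu_0$. Since the density of discrepancies does not increase,
\begin{equation}\label{flat}
E|\eta^0_t(x)|\le2\kappa\qquad\text{for all }t,x .
\end{equation}

The next lemma plays the role of the one-block estimate of \cite{GPV}. Put $p_a=\Phi^{-1}(a)$ and $V^\ell_p=\max\{V_{p,\Phi(p)},-\ell\}$.

\begin{lem}\label{block}
Given $0\le a<1$ and $\delta>0$, there is an integer $\ell$ such that, for all $|p|\le p_a$ and all initial conditions,
$E\int_0^\ell\sum_{x=1}^\ell V^\ell_p(\eta_s(x))\,ds\le\delta\ell^2$.
\end{lem}

\begin{proof}
Otherwise there are $\ell\to\infty$, $p_\ell\to p$, and space-time averaged laws under which $EV^\ell_{p_\ell}(\eta(0))>\delta$. Since $V_{p,\Phi(p)}(k)\le C-(1-a)|k|$, they satisfy $E[|\eta(0)|\wedge\ell]\le C$. They are translation invariant up to $O(1/\ell)$ in total variation. Hence they are tight and have a limit point $\nu\in\St$. Under $\nu$ we have $EV_p^M\ge\delta$ for every $M$, so $EV_{p,\Phi(p)}\ge\delta$. But by Lemma~\ref{fd} this mean equals $-E[(\Phi(\bar\eta)-\Phi(p))(\bar\eta-p)]\le0$.
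\end{proof}

\subsection{The self-similar profiles}

\begin{lem}\label{profile}
For $0\le a<1$ the function $U_a$ exists. We have $U_a(0)>0$ if $a>0$, and $U_a(0)^2\sim2\kappa\log p_a\sim2\kappa\log\frac1{1-a}$ as $a\uparrow1$.
\end{lem}

\begin{proof}
Take $U_0=0$ and let $a>0$. As in Crocco's transformation, we use the slope as the variable. Minimize
\[
\tfrac12\int_0^{p_a}W'(p)^2\,dp-\int_0^{p_a}\log W\,d\Phi
\]
over nonnegative $W\in H^1$ with $W(0)=0$. The functional is coercive and weakly lower semicontinuous. It is finite at $W(p)=p$ because $\Phi$ is Lipschitz. So a minimizer exists. Replacing $W'$ by the decreasing rearrangement of $|W'|$, we may assume that $W$ is concave and nondecreasing. Then $W(p)\ge cp$, and we may vary $W$ in the directions $\min\{p,\cdot\}$. This gives
\[
W'(p)=\int_p^{p_a}\frac{d\Phi}{W}.
\]
Thus $W'$ is continuous and strictly decreasing on $(0,p_a]$. Let $P$ be its inverse function, extended by $0$ beyond $W'(0+)$, and let $U(y)=\max_{0\le p\le p_a}(W(p)-yp)$ for $y\ge0$. Then $U'=-P$ and $U+yP=W(P)$. The substitution $y=W'(p)$ gives $\int_0^yW(P)=a-\Phi(P(y))$, which is \eqref{ode}. Also $U(\infty)=0$ and $U(0)=W(p_a)>0$.

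By \eqref{tail}, $WW'(p)\le a-\Phi(p)\le\min\{1,\kappa/p\}$. Hence $U(0)^2\le2\kappa\log p_a+C$ for $p_a\ge1$. For fixed $K>1$ and $p\le p_a/K$,
\[
WW'(p)\ge\frac{W(p)}{W(Kp)}\bigl(\Phi(Kp)-\Phi(p)\bigr),\qquad
\Phi(Kp)-\Phi(p)\sim\frac{\kappa(1-1/K)}p\quad(p\to\infty).
\]
The ratio is at least $1/K$ by concavity, so $W(p)\to\infty$ as $p\to\infty$, uniformly in $a$. As $W(Kp)^2-W(p)^2\le2\kappa\log K$, the ratio in fact tends to $1$. Integrating and letting $K\to\infty$ gives the matching lower bound. Finally, $p_a\sim\kappa/(1-a)$ by \eqref{tail}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

\subsection{The subcritical hill: part (i)}

Let $a=\lambda_0<1$, $P=-U_a'$ and $T=N^2$, with $N$ large. Define
\[
u(t,x)=\int_{x-1/2}^{x+1/2}\sqrt t\,U_a(y/\sqrt t)\,dy,\qquad p(t,x)=P\Bigl(\frac{x-1/2}{\sqrt t}\Bigr),\qquad d=z-u,\qquad j=\sigma-\Phi(p).
\]
Equation \eqref{ode} gives $\partial_tu(x)=\frac12(\Phi(p(x))-\Phi(p(x+1)))+a\mathbf 1_{x=0}$. Therefore
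\begin{equation}\label{dj}
d_0=0,\qquad \DD d(x)=\tfrac12\bigl(j(x)-j(x+1)\bigr)\quad\text{for all }x .
\end{equation}
The difference $u(x-1)-u(x)$ is an average of $P(y/\sqrt t)$ over $|y-x+\frac12|\le1$. It is bounded by $p_a$, and $\sum_x|u(x-1)-u(x)-p(x)|\le C$ because $P$ has bounded variation.

\medskip\noindent\textbf{Step 1.} Fix $K\ge1$ and $\delta>0$. Let $w(x)=(1+|x|/KN)^{-2}$, so that $\sum w\le3KN$. We claim that with probability $1-O(N^{-2})$,
\begin{equation}\label{repl}
\sup_{t\le T}\int_0^t\sum_xw(x)V_{p,\Phi(p)}(\eta_s(x))\,ds\le\delta N^3,\qquad p=p(s,x).
\end{equation}
Take $\ell$ from Lemma~\ref{block} with $\delta/10K$ in place of $\delta$. Bound $V_{p,\Phi(p)}$ by $V_p^\ell$, which is bounded and is continuous in $p$ uniformly in $k$. Tile space-time by $\ell\times\ell$ boxes. The boxes meeting $\{|x|\le\sqrt N\}$ or $\{s\le N\}$, and an incomplete last row, contribute $o(N^3)$. In each of the other boxes we freeze $w$ and $p$, at a total cost $o(N^3)$.

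Condition on the past at the bottom of such a box. With probability $1-o(1)$, an unmarked column separates it from the defect, so Lemma~\ref{block} applies up to $o(1)$. The conditional means of the successive rows therefore add up to at most $\delta N^3/2$. There are $O(N^2)$ rows, each of size $O(N)$, so Doob's $L^2$ inequality gives \eqref{repl}.

\medskip\noindent\textbf{Step 2.} Let $F=\sum wd^2$. By \eqref{drift}, \eqref{dj} and summation by parts,
\[
\DD F\le\sum_xw(x)V_{p,\Phi(p)}(\eta(x))+C+2\sum_x|w(x+1)-w(x)|\,|d(x)| .
\]
Since $|w(x+1)-w(x)|\le3w(x)/KN$, the last term is at most $F/T+27N/K$. Also $\Gamma F\le C(F+N)$. Stop the process when $F$ reaches $N^3$. The martingale part of $F$ then has bracket $O(N^5)$, so it stays below $\delta N^3$ with probability $1-O(1/N)$. By \eqref{repl} and Gronwall's lemma, $F\le e(3\delta+27/K)N^3$ up to the stopping time or $T$. Here $K$ is arbitrarily large and $\delta$ arbitrarily small. As $w\ge(1+|x|/N)^{-2}$, we conclude that for every $\delta\in(0,1)$, with probability $1-O(1/N)$,
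\begin{equation}\label{count}
\#\{x:|d_t(x)|>\delta(N+|x|)\}\le\delta N\qquad\text{for all }t\le T .
\end{equation}

\medskip\noindent\textbf{Step 3.} We remove the exceptional columns by a De Giorgi iteration. Let $y(x)=d(x)-\delta(N+|x|)$. Fix $k\ge0$ and $m\ge\sqrt N$, and put $v=(y-k-1)^+$ and $G=\sum v^2$. As long as $\#\{y>k\}\le m$,
\[
\DD G\le Cm-\sum_xj(x)\bigl(v(x-1)-v(x)\bigr),\qquad\Gamma G\le C(G+m).
\]
If $|v(x-1)-v(x)|>p_a+1$, this difference has the sign of $\eta(x)$. The corresponding summand is then at least $(1-a)|v(x-1)-v(x)|$. At most $2m$ differences are nonzero, so
\[
\DD G\le Cm-(1-a)\sum_x|v(x-1)-v(x)|\le Cm-2(1-a)\sqrt{G/m}.
\]
Thus there is $A=A(\lambda,a)\ge1$ such that $\DD G\le-m$ whenever $G\ge A^2m^3/2$.

Let $\beta=m^{-5/2}$. While $G\le A^2m^3$, the jumps of $\beta G$ are $o(1)$ and $\beta^2\Gamma G=o(\beta m)$. Hence $\DD e^{\beta G}$ is negative if $G\ge A^2m^3/2$, and at most $e^{A^2\sqrt m/2}$ otherwise. By optional stopping, outside an event of probability $(1+T)e^{-A^2\sqrt m/2}$ the following holds: if $\#\{y>k\}\le m$ throughout $[0,T]$, then throughout $[0,T]$
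\[
G\le A^2m^3,\qquad\text{and hence}\qquad\#\{y>k+1+2Am\}\le m/2 .
\]
Start from $k=0$ and $m=\delta N$, using \eqref{count}, and iterate until $m<2\sqrt N$. The last bound on $G$ gives $\max y\le4A\delta N+O(N^{3/4})$.

The same argument applies to $-d$. So $|d_t(x)|\le(5A+1)\delta(N+|x|)$ for all $x$ and all $t\le T$, with probability $1-O(1/N)$. The Borel--Cantelli lemma along $N=2^i$ proves \eqref{shape}. The other assertions of (i) are in Lemma~\ref{profile}.

\subsection{Two tools for steep interfaces}

\begin{lem}\label{expo}
Consider the wall process $H$. Let $\theta,\delta\in(0,1]$ and $m\ge1$, and set
\[
f(x)=e^{\theta(z(x)-\delta x)},\quad Y=\sum_{x\ge m}f(x),\quad A=\sum_{x>m}(f(x)-f(x-1))^+,\quad\gamma=\tfrac12\kappa\theta^2(1+\theta+\delta).
\]
Then $e^{-\gamma t}Y_t+\theta\int_0^te^{-\gamma s}A_s\,ds$ is a supermartingale, and $Y_0\le1/\theta\delta$.
\end{lem}

\begin{proof}
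By \eqref{drift}, Taylor's formula and summation by parts,
\[
\DD Y\le\tfrac12\kappa\theta^2(1+\theta)Y-\tfrac\theta2q(m)f(m)+\tfrac\theta2\sum_{x>m}q(x)\bigl(f(x-1)-f(x)\bigr).
\]
If $\eta(x)>0$, then $q(x)=0$ and $f(x)\le f(x-1)$. If $\eta(x)=0$, then $q(x)=1$ and $0\le f(x-1)-f(x)\le\theta\delta f(x-1)$. If $\eta(x)<0$, then $q(x)=2$ and $f(x)\ge f(x-1)$. Hence $\DD Y\le\gamma Y-\theta A$.
\end{proof}

The second tool is monotone regression. For $y\in\RR^n$, let $\hat y$ be the Euclidean projection of $y$ on the cone of nonincreasing sequences. We use two classical descriptions \cite[Ch.~1]{RWD}: $\hat y$ is the sequence of slopes of the least concave majorant of the partial sums of $y$, and
\[
\hat y(x)=\min_{i\le x}\max_{j\ge x}\frac{y(i)+\dots+y(j)}{j-i+1}.
\]
In particular, $y\mapsto\hat y$ is increasing and piecewise linear, and it commutes with adding constants. On each maximal interval where $\hat y$ is constant, it equals the mean of $y$; moreover $y\le\hat y$ at the first point of the interval and $y\ge\hat y$ at the last. It follows that:
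\begin{itemize}
\item[(R1)] $\sum\psi(\hat y(x))\le\sum\psi(y(x))$ for convex $\psi$;
\item[(R2)] $\hat y(x)-\hat y(x+1)\le(y(x)-y(x+1))^+$, and $\max|\hat y-y|\le\sum(y(x+1)-y(x))^+$;
\item[(R3)] $\frac\partial{\partial y(x)}\sum_i\psi(\hat y(i))=\psi'(\hat y(x))$ for $\psi\in C^1$.
\end{itemize}
For (R3), note that the formula holds off finitely many hyperplanes and that its right side is continuous.

We shall take $y(x)=z(x)-Dx$ for $1\le x\le n$, with $D$ a positive integer, in systems with $q(1)=0$. Call $x$ \emph{good} if $q(x)=q(x+1)=0$, $y(i)>y(x)$ for all $i<x$, and $y(j)<y(x)$ for all $x<j\le n$. Otherwise call it \emph{bad}. Differences of $y$ are integers. So at a good column $\hat y(x)=y(x)$, and a jump of $h(x)$ changes $\hat y$ at $x$ only, by the same amount. Put
\[
\MM\xi=\max_{j\le n}\frac1j\sum_{x=1}^j\xi(x+1),\qquad\beta=\min\{1,\ 2\MM q+8\MM\eta^-/D\}.
\]

\begin{lem}\label{bad}
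If $w\ge0$ is nonincreasing on $[1,n]$, then $\sum_{x\text{ bad}}w(x)\le\beta\sum_xw(x)$.
\end{lem}

\begin{proof}
It suffices to treat $w=\mathbf 1_{[1,m]}$, and we may assume $\MM\eta^-\le D/2$. The condition on $q$ fails for at most $2m\MM q$ columns $x\le m$. Any other bad $x\le m$ belongs to a pair $i<j$ with $y(j)\ge y(i)$. For such a pair,
\[
D(j-i)\le\sum_{i<x'\le j}\eta(x')^-\le jD/2,
\]
so $j\le2i\le2m$. Extract from the intervals $(i,j]$ a subfamily with the same union which covers no point more than twice. We see that this union has at most $4m\MM\eta^-/D$ points. It contains $x$ or $x+1$ for each such bad $x$.
\end{proof}

Finally, let $X_t+\lambda t$ be the random walk from $0$ which jumps up at rate $\lambda+\frac12$ and down at rate $\frac12$. These are the rates of a good column. The walk $X$ is centered, with variance $\kappa t$. If $g_t(\xi)=E\,G(\xi+X_{T-t})$, then
\begin{equation}\label{back}
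\partial_tg+(\lambda+\tfrac12)R_+g+\tfrac12R_-g=0,\qquad R_\pm g(\xi)=g(\xi\pm1)-g(\xi)\mp g'(\xi).
\end{equation}

\subsection{The saturated hill: part (ii)}

In Steps 1--4, $T$ is large and $1\le m\le3T^{1/2-\eps}$. We set
\[
\Lambda=\log T,\quad b=\sqrt{\kappa T\log(T/m^2)},\quad\Delta=\sqrt{T/\Lambda}\,\log\Lambda,\quad\tau=T\Lambda^{-4},\quad\vartheta=\tau^{-1/2}.
\]
An event is \emph{likely} if its probability is $1-O(\Lambda^{-7})$, uniformly in $m$.

\medskip\noindent\textbf{Step 1.} We show that for the wall process it is likely that
\begin{equation}\label{up}
z_t(x)\le b+C\Delta+x/\Lambda\qquad\text{for all }x\ge m,\ t\in[T,T+\tau].
\end{equation}
Apply Lemma~\ref{expo} to the sum over all $x\ge1$, with $\delta=1/\Lambda$ and $\theta=b/\kappa T$. Then $Y_0e^{\gamma T}\le C\Lambda T/m$. With $B=\Lambda^8T/m$, it is therefore likely that $\sup_{t\le T}Y_t\le B$ and $\theta\int_0^TA\le B$. In that case the times at which $A>B/m$ have measure at most $m/\theta<\tau$. Let $s$ be the first time in $[T-\tau,T]$ at which $A\le B/m$. At this time
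\[
\max_{x\ge m}f(x)\le\min_{x\le m}f(x)+A\le2B/m=:e^{\theta k},\qquad k=b+O(\Delta).
\]
As $\vartheta\ge\theta$, it follows that $\sum_{x\ge m}e^{\vartheta(z_s(x)-\delta x-k)}\le e^{-\theta k}B\le m$. Now use Lemma~\ref{expo} with $\vartheta$, from time $s$ on. With probability $1-O(m/T)$, this sum stays below $T$ during $[s,s+2\tau]$. Since $\Lambda/\vartheta\le\Delta$, this gives \eqref{up}.

\medskip\noindent\textbf{Step 2.} For the lower bound we may take $\lambda_0=1$. Let $D=\lceil\Lambda^{12}\rceil$ and $n=\lfloor\sqrt T/D\Lambda\rfloor$. Freeze the columns $-1$ and $n$ at $-\infty$, which can only lower the heights, and relabel the columns in between as $1,\dots,n$. At the first column, the extra nucleation exactly compensates the change of boundary condition. With the convention $q(1)=0$, we therefore have
\[
\DD z(x)=\tfrac12\bigl(q(x+1)-q(x)\bigr)\quad(1\le x\le n),\qquad q(1)=q(n+1)=0 .
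\]
We need three a priori estimates. Let $|\theta|\le1$ and $f=e^{\theta z}$. Then $\theta q(x)(f(x-1)-f(x))\le0$, so summation by parts gives
\begin{equation}\label{exp2}
\DD\sum_{x\le i}f(x)\le C\theta^2\sum_{x\le i}f(x)\qquad\text{if $i=n$ or $\theta<0$.}
\end{equation}
Taking $\theta=T^{-1/2}$, we find that it is likely that $z\le\Lambda\sqrt T$ throughout $[0,T]$.

Next, $\DD\sum z^2\le Cn+\sum_{x=2}^nq(x)\eta(x)\le Cn$. Hence
\[
E\int_0^Tq(x+1)\,dt=2E\sum_{i\le x}z_T(i)\le Cn\sqrt T\le CT/D .
\]

Lastly, given $j\le n$, let $i=\min\{2j,n\}$ and let $F$ be the sum of the squared deviations of $z(1),\dots,z(i)$ from their mean. In computing $\DD F$ we may subtract from $q$ the affine function $l(x)=q(i+1)(x-1)/i$. This gives
\[
\DD F\le Ci+\sum_{x=2}^i\eta(x)\bigl(q(x)-l(x)\bigr)\le Cj-\sum_{x=2}^{j+1}\eta(x)^-,
\]
because $0\le l\le2$ on $[1,i]$, and $l\le1$ on $[1,j+1]$. As $F\ge0=F_0$, the last sum has expected time integral at most $CjT$. Summing over dyadic $j$, we obtain
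\begin{equation}\label{max}
E\int_0^T(\MM\eta^-+D\MM q)\,dt\le CT\Lambda .
\end{equation}

\medskip\noindent\textbf{Step 3.} Define
\[
k=\sqrt{\kappa T\bigl(\log(T/m^2)-50\log\Lambda\bigr)}-nD=b-O(\Delta),\qquad G(\xi)=\log\bigl(1+e^{\vartheta(\xi-k)}\bigr).
\]
Let $g_t$ be as in \eqref{back}, and put $Z_t=\sum_xg_t(\hat y_t(x))$. From the same bounds for $G$, we have $0\le g'\le\vartheta\min\{1,g\}$ and $0\le g''\le\vartheta^2g$.

By Cram\'er's theorem \cite[Ch.~VIII]{Pet}, $P(X_T\ge\xi\sqrt{\kappa T})$ is equivalent to the standard Gaussian tail at $\xi$ when $0\le\xi=o(T^{1/6})$. Thus
\[
Z_0\ge cn\,P(X_T\ge k+nD)\ge cn\,\Lambda^{-1/2}\,mT^{-1/2}\Lambda^{25}\ge m\Lambda^{11}.
\]

By (R3), a jump $\pm1$ of $h(x)$ changes $Z$ by $\pm g'(\hat y(x))$ plus a nonnegative remainder. At a good column the remainder is $R_\pm g(\hat y(x))$. The jump rates there are those of $X$, except at the first column, where both are larger by $\frac12$. So \eqref{back} and Lemma~\ref{bad} give
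\[
\DD Z\ge\tfrac12\sum_{x=2}^nq(x)\bigl(g'(\hat y(x-1))-g'(\hat y(x))\bigr)-C\vartheta^2\sum_{x\text{ bad}}g(\hat y(x))\ge-C\vartheta^2\beta Z .
\]
Here the first sum is nonnegative because $\hat y$ is nonincreasing. By (R3) again, the jumps of $Z$ are at most $\vartheta$, and $\Gamma Z\le C\vartheta^2Z$. As long as $Z\ge Z_0/2$, we therefore have
\[
\DD\log Z\ge-C\vartheta^2(\beta+1/Z_0),\qquad\Gamma\log Z\le C\vartheta^2/Z_0 .
\]
Now $\vartheta^2T/Z_0\le\Lambda^{-7}$, and $E\int_0^T\vartheta^2\beta\le C\Lambda^{-7}$ by \eqref{max}. By the inequalities of Markov and Doob, it is likely that $Z\ge m\Lambda^{11}/2$ throughout $[0,T]$.

\medskip\noindent\textbf{Step 4.} By \eqref{max}, it is likely that $\MM\eta^-\le D$ at some time in $[T-\tau,T]$. Let $s$ be the first such time. Then $z_s(j)-z_s(i)\le nD\le\sqrt T/\Lambda$ for all $i<j$.

Suppose that $\min_{x\le m}z_s(x)\le k-2\sqrt T/\Lambda$. Then $G(z_s(x))\le1/T$ for $x\ge m$. For $x<m$, Step 2 gives $G(z_s(x))\le2\Lambda^3$. Since $\vartheta^2(T-s)\le1$, we also have $g_s\le CG$. So (R1) yields $Z_s\le Cm\Lambda^3$, contrary to Step 3.

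It is thus likely that $\min_{x\le m}z_s(x)>k-2\sqrt T/\Lambda$. Apply \eqref{exp2} with $\theta=-\vartheta$ and $i=m$ during $[s,s+2\tau]$, as at the end of Step 1. We find that it is likely that
\begin{equation}\label{low}
z_t(x)\ge b-C\Delta\qquad\text{for all }x\le m,\ t\in[T,T+\tau].
\end{equation}

\medskip\noindent\textbf{Step 5.} Use \eqref{up} and \eqref{low} for dyadic $m$, along the sequence $T_{i+1}=T_i+\tau(T_i)$. There are $O(j^5)$ pairs $(T_i,m)$ with $j\le\log T_i<j+1$, and each fails with probability $O(j^{-7})$. Doubling $m$, or moving $T$ by $\tau$, changes $b$ by $O(\Delta)$. The Borel--Cantelli lemma, \eqref{wall} and reflection symmetry give \eqref{near}. The same estimate holds for $H$.

Now let $\lambda_0=1$. The lower bound \eqref{low} includes the defect column. For the upper bound, choose $C$ such that
\[
z_t(\pm1)<B(t):=\sqrt{\kappa t\log t}+C\sqrt{t/\log t}\,\log\log t
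\]
for all large $t$. While $z(0)\ge B$, it has the increments of a centered random walk $W$, namely the nucleation marks minus the lowering marks in column $0$, minus $\lambda t$. Looking at the last time at which $z(0)<B$, we get
\[
z_t(0)-B(t)\le O(1)+\sup_{s\le t}\bigl(W_t-W_s-c(t-s)\sqrt{\log t/t}\bigr).
\]
At $t=T$, the supremum exceeds $\xi$ with probability at most $\exp(-c'\xi\sqrt{\Lambda/T})$, by the exponential martingale of the reversed walk. It is likely that $W$ oscillates by less than $\Delta$ on $[T,T+\tau]$. So it is likely that the supremum is $O(\Delta)$ on this interval, and the Borel--Cantelli lemma applies as before.

\medskip\noindent\textbf{Step 6.} It remains to treat $|x|\ge\eps\sqrt t$. Fix $a<1$. By \eqref{wall}, $H-h^a$ is nonnegative and nonincreasing on $x\ge1$. It has finite support. Its total mass $Q$ satisfies
\[
\DD Q=\tfrac12(1-\sigma^a(1)),\qquad\Gamma Q\le\sum_{x\ge1}|\sigma^H(x)-\sigma^a(x)|\le2+H(1)-h^a(1).
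\]
By part (i) and Step 5, the bracket of $Q$ is a.s.\ $O(t^{8/5})$, so its martingale part is $o(t)$. Since $h^a_t(0)=\lambda t+o(t)$, \eqref{drift} gives $\frac12\int_0^t(\sigma^a(1)-\sigma^a(0))=at+o(t)$. As $\sigma^a(0)\ge-1$, we deduce that $Q_t\le(1-a)t+o(t)$. Consequently, for all $\lambda_0\ge a$ and $x\ge1$,
\[
h^a_t(x)\le h^{\lambda_0}_t(x)\le H_t(x)\le h^a_t(x)+\bigl((1-a)t+o(t)\bigr)/x .
\]
With part (i), this gives $0\le U_{a'}(y)-U_a(y)\le(1-a)/y$ for $a\le a'<1$ and $y>0$. Letting $a\uparrow1$ proves the remaining assertions of (ii), for $H$ as well as for $h^{\lambda_0}$. For later use, the bound $U_1(y)\ge U_a(0)-p_ay$ with $p_a=1/y$ and Lemma~\ref{profile} give
\begin{equation}\label{U1}
U_1(y)\ge(1-o(1))\sqrt{2\kappa\log(1/y)}\qquad(y\downarrow0).
\end{equation}

\subsection{The Poisson limit: part (iii)}

If $\lambda_0>1$, then $z(0)$ has drift at least $\lambda_0-1$, so column $0$ eventually stays above column $1$. From then on $h$ and $H$ obey the same rules on $x\ge1$, and $\sup_{x\ge1}(H-h)$ does not increase. It is therefore enough to treat $H$.

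Let $\Lambda=\log T$, $N=\sqrt{T/\Lambda}$ and $\theta=1/(\sqrt\kappa N)$. We write times as $uN^2$, with $1\le u\le\Lambda$. Fix a smooth nonzero $\chi:\RR\to[0,\frac12]$ which vanishes near $-\infty$ and is constant near $+\infty$. Put $J=\int\chi(s)e^{-s}ds$, $n_u=\lfloor Ne^{-u/20}\rfloor$, and
\[
g_t(\xi)=E\chi\bigl(\theta(\xi+X_{T-t})-\Lambda+\log\Lambda\bigr),\qquad
\Pi(u)=\prod_{x\le n_u}\bigl(1-g_{uN^2}(z_{uN^2}(x))\bigr).
\]
We shall prove that $E\Pi(\Lambda)\to e^{-c_*J}$.

\medskip\noindent\textbf{Step 1.} Let $t=uN^2$, and tilt the law of $X_{T-t}$ by $e^{\theta X_{T-t}}$. Since $Ee^{\theta X_{T-t}}=e^{(\Lambda-u)/2+o(1)}$, we have
\[
g_t(\xi)=(1+o(1))\,N^{-1}e^{\theta\xi-u/2}\,\sqrt\Lambda\;\tilde E\bigl[\chi(S)e^{-S}\bigr],
\]
where $S$ is the argument of $\chi$. Under the tilted law, $S$ has mean $\theta\xi-u+\log\Lambda+o(1)$ and variance $\Lambda-u+o(1)$. By the local limit theorem, it falls in any unit interval with probability at most $C(1+\Lambda-u)^{-1/2}\le C\sqrt{u/\Lambda}$. The same computation applies to $\chi'$ and $\chi''$. Hence, for $i=0,1,2$ and $uN^2\le t\le\min\{u+1,\Lambda\}N^2$,
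\begin{equation}\label{gbar}
|g_t^{(i)}(\xi)|\le C\theta^i\min\{1,\bar g(\xi)\},\qquad\bar g(\xi)=uN^{-1}e^{\theta\xi-u/2}.
\end{equation}
For fixed $u$ and bounded $\theta\xi$, the local limit theorem also gives
\begin{equation}\label{gasy}
g_{uN^2}(\xi)\sim(2\pi)^{-1/2}JN^{-1}e^{\theta\xi-u/2}.
\end{equation}

For $\alpha\in\{\frac12,1,2\}$, let $S_\alpha(t)=N^{-1}\sum_{x\le N}e^{\alpha\theta z_t(x)}$. Lemma~\ref{expo}, with $\alpha\theta$ and $\delta=1/u$, shows that on the time interval $[0,(u+1)N^2]$,
\begin{equation}\label{S}
ES_\alpha(t)\le Cue^{\alpha^2u/2},\qquad P\bigl(\sup_tS_\alpha(t)>Re^{\alpha^2u/2}\bigr)\le Cu/R .
\end{equation}

\medskip\noindent\textbf{Step 2.} We claim that, uniformly in large $T$,
\begin{equation}\label{step}
|E\Pi(u')-E\Pi(u)|\le Ce^{-u/300}\qquad\text{for }1\le u\le u'\le\min\{u+1,\Lambda\}.
\end{equation}
On the time interval $I=[uN^2,u'N^2]$, use the regression with $n=n_u$ and $D=\lceil e^{u/40}\rceil$. Put
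\[
\hat\Pi_t=\prod_{x\le n}\bigl(1-g_t(\hat y_t(x))\bigr),\qquad\psi=-\log(1-g),\qquad w(x)=\bar g(\hat y(x)).
\]
By (R3), $\partial\hat\Pi/\partial y(x)=-\hat\Pi\psi'(\hat y(x))$. Thus
\[
\DD\hat\Pi=-\tfrac12\hat\Pi\sum_x\psi'(\hat y(x))\bigl(q(x+1)-q(x)\bigr)+\sum_xr(x),
\]
where $r(x)$ consists of $-\hat\Pi\,\partial_t\psi(\hat y(x))$ and of the second-order remainders of the jumps of $h(x)$, multiplied by their rates. If $x$ is good, then $r(x)=0$ by \eqref{back}. In all cases $|r(x)|\le C\theta^2w(x)$ by \eqref{gbar}. Sum the first term by parts, and note that $\hat y(x)-\hat y(x+1)\le D$ when $q(x+1)>0$, by (R2). Since $w$ is nonincreasing, Lemma~\ref{bad} gives
\begin{equation}\label{dpi}
N^2|\DD\hat\Pi|\le CNw(n)+C(\beta+D\MM q)\sum_xw(x).
\end{equation}

Let $R=e^{u/200}$, and stop the process when $S_1>Re^{u/2}$ or $S_{1/2}>Re^{u/8}$. By \eqref{S}, this happens by the end of $I$ with probability at most $Cu/R$. Before that, (R1) and the monotonicity of $\hat y$ give
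\begin{equation}\label{w}
\sum_xw(x)\le uR,\qquad Nw(x)\le ue^{-u/2}(NS_{1/2}/x)^2\le CuR^2e^{-3u/20}\quad\text{for }x\ge n/2 .
\end{equation}

By \eqref{wall} and \eqref{flat}, $\eta^-$ is dominated by a stationary sequence of mean at most $2\kappa$. The maximal ergodic inequality gives $P(\MM\eta^->\sqrt D)\le2\kappa/\sqrt D$. Hence $E\beta\le Ce^{-u/80}+2E\MM q$. By \eqref{drift}, Jensen's inequality and \eqref{S}, for $t=u'N^2$ and $x\le n$,
\[
E\int_0^tq(x+1)=2E\sum_{i\le x}z_t(i)\le\frac{2x}\theta\log\frac{N\,ES_1(t)}x\le CxN\Bigl(u+\log\frac Nx\Bigr).
\]
Summing over dyadic scales, $N^{-2}E\int_I\MM q\le Cue^{-u/20}$. We insert these bounds and \eqref{w} in \eqref{dpi}, and recall that $0\le\hat\Pi\le1$. The change of $E\hat\Pi$ over $I$ is then at most
\[
C\bigl(u/R+uR^2e^{-3u/20}+uRe^{-u/80}+u^2Re^{-u/40}\bigr)\le Ce^{-u/300}.
\]

It remains to compare $\hat\Pi$ with $\Pi$ at the two ends of $I$, when the process has not been stopped. By \eqref{w}, deleting the factors with $x>n_{u'}$ costs at most $CuR^2e^{-3u/20}$. By (R2), $\max|\hat y-z|\le nD+\sum_{x\le n}\eta(x)^-$, and $\theta$ times this quantity has mean at most $Ce^{-u/40}$. By \eqref{gbar} and \eqref{w}, replacing $\hat y$ by $z$ therefore costs at most $CuRe^{-u/40}$ in mean. This proves \eqref{step}.

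\medskip\noindent\textbf{Step 3.} Fix $K\ge1$, consider the time $KN^2$, and let $T\to\infty$. By \eqref{gbar} and the Cauchy--Schwarz inequality,
\[
\sum_{x\le\delta N}g(z(x))\le C_K\sqrt{\delta S_2}\quad(0<\delta\le1),\qquad\sum_{x\le N}g(z(x))^2\le C_KS_2/N,
\]
and $ES_2$ is bounded by \eqref{S}. For $x\ge\delta N$ we use the limit shape of part (ii) and \eqref{gasy}. We conclude that $\Pi(K)\to e^{-c_KJ}$ in probability, where
\[
c_K=\frac{e^{-K/2}}{\sqrt{2\pi}}\int_0^{e^{-K/20}}\exp\Bigl(\sqrt{K/\kappa}\;U_1\bigl(\xi/\sqrt K\bigr)\Bigr)d\xi .
\]
Fatou's lemma and \eqref{S} give $c_K\le C_1K$, with $C_1$ depending only on $\lambda$. Restricting the integral to $\xi\le e^{-K/2}$ and using \eqref{U1} gives $c_K\ge e^{-o(K)}$.

\medskip\noindent\textbf{Step 4.} Summing \eqref{step} from $K$ to $\Lambda$, we obtain
\[
\limsup_{T\to\infty}|E\Pi(\Lambda)-e^{-c_KJ}|\le Ce^{-K/300}\qquad\text{for every }K .
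\]
It follows that $c_K$ has a limit $c_*\in[0,\infty]$, that $E\Pi(\Lambda)\to e^{-c_*J}$, and that $|e^{-c_KJ}-e^{-c_*J}|\le Ce^{-K/300}$. The value $c_*=0$ would contradict $c_K\ge e^{-o(K)}$. The value $c_*=\infty$ would contradict $c_K\le C_1K$, for any $\chi$ with $C_1J<1/300$. So $0<c_*<\infty$.

Now $E\Pi(\Lambda)$ is the generating functional of the points $\theta z_T(x)-\Lambda+\log\Lambda$, $x\le n_\Lambda$. These points therefore converge, on $(-\infty,+\infty]$, to the Poisson process of intensity $c_*e^{-s}ds$. The $x$th largest point of that process is $\log(c_*/(E_1+\dots+E_x))$. Finally, arranging our points in decreasing order moves each of them by at most $\theta\sum_{x\le n_\Lambda}\eta_T(x)^-$, which has mean $O(T^{-1/20})$. This completes the proof of Theorem~\ref{main}.

\section{Proof of Theorem \ref{general}}\label{proof2}

\noindent\textbf{Step 1.} On $[-n,n]$, minimize $\sum(v(x)-\mu(x))^2+\sum|v(x-1)-v(x)|$. In the interior, the optimality conditions are exactly \eqref{tv}. Since $|v-\mu|\le1$ and these conditions are closed, a subsequential limit as $n\to\infty$ solves \eqref{tv} on $\ZZ$.

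\medskip\noindent\textbf{Step 2.} Let $(v,\phi)$ be any solution, and put $d=h_t-tv$ and $j=\sigma-\phi$. Then \eqref{dj} holds. Since the subdifferential of the absolute value is monotone,
\[
j(x)\bigl(d(x-1)-d(x)\bigr)\ge0 .
\]
Fix $x_0$ and $0<\theta\le1$. Let $f(x)=e^{\theta(d(x)-|x-x_0|)}$ and $Y=\sum f$. The last inequality gives $j(x)(f(x-1)-f(x))\ge-C\theta f(x)$. Therefore
\[
\DD Y\le C\theta^2Y-\tfrac\theta2\sum_xj(x)\bigl(f(x-1)-f(x)\bigr)\le C\theta^2Y,\qquad Y_0\le C/\theta .
\]
With $\theta=\sqrt{\log T/T}$, the maximal inequality gives
\[
P\Bigl(\sup_{t\le T}d_t(x_0)\ge K\sqrt{T\log T}\Bigr)\le CT^{1/2+C-K}.
\]
The same holds for $-d$. Taking $K$ large and $T=2^i$, we conclude from the Borel--Cantelli lemma that $h_t(x_0)=v(x_0)t+O(\sqrt{t\log t})$ almost surely. This also shows that $v$ is unique, and completes the proof.

\end{document}
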